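\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Flow}{\mathcal{F}\mathrm{low}}
\newcommand{\PreFlow}{\mathrm{Flow}}
\newcommand{\Tw}{\mathrm{TwPsh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Euc}{\mathrm{Euc}}
\newcommand{\PrSt}{\mathrm{Pr}^{\mathrm L}_{\mathrm{St},\omega}}
\newcommand{\op}{\mathrm{op}}
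\newcommand{\Nv}{\mathrm{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\del}{\partial}

\title{Flow Categories, Compact Supports and Twisted Presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenlund and Oldervoll identified the $\infty$-category of flow categories structured by a functor $\mu\colon\cC\to U/O$ with that of $\mu$-twisted presheaves on $\cC$, naturally in $\mu$. We give a short proof. Taking compactly supported stable cohomotopy of explicit spaces of trajectories turns a flow $n$-simplex into an $n$-simplex of twisted presheaves, and the classical Pontrjagin--Thom theorem shows that this assignment is a trivial fibration. Horn fillers, units, stability and compact generation for flow categories all follow.
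\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsection*{Background and Aim}
A flow category packages the compactified trajectory spaces of a Morse or Floer problem. Its morphism spaces are compact manifolds with corners, whose faces are the images of the composition maps. Cohen--Jones--Segal \cite{CJS} explained how a framed flow category gives a spectrum with one cell for each object. Abouzaid--Blumberg \cite{AB} made flow categories the objects of a stable $\infty$-category, which in the framed case is the $\infty$-category of spectra.

Hedenlund--Oldervoll \cite{HO} treat orientations, local systems and filtrations together, by allowing the structure to be specified by any functor $\mu\colon\cC\to U/O$. They define a semi-simplicial space $\PreFlow^\mu$ of $\mu$-structured flow simplices, and identify the $\infty$-category $\Flow^\mu$ that it presents with the $\infty$-category $\Tw^\mu$ of twisted presheaves of spectra on $\cC$.

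Their proof, which extends the strategy of \cite{AB}, has three stages. Horn fillers and degeneracies are first built geometrically, from $L$-blocks and conic degenerations. Colimits are then computed with companions and mapping cones, to show that $\Flow^\mu$ is stable and compactly generated. Finally the generators are matched by a coherent collapse map for embedded manifolds, together with a description of twisted presheaves as enriched presheaves, and the resulting equivalence is extended. The aim of this paper is to replace the three stages by one lifting argument.

\subsection*{Main Results}
Let $\PrSt$ be the $\infty$-category of compactly generated stable $\infty$-categories and functors preserving colimits and compact objects. We prove the main theorem of \cite{HO}.

\begin{theorem}[{\cite[Theorem 0.0.1]{HO}}]\label{thm:main}
The constructions $\mu\mapsto\Flow^\mu$ and $\mu\mapsto\Tw^\mu$ define equivalent functors $\Cat_{\infty/(U/O)}\to\PrSt$.
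\end{theorem}

It is a formal consequence of the next statement, in which the subscript $c$ indicates that collars have been chosen and $\Nv$ is the semi-simplicial nerve.

\begin{theorem}\label{thm:fib}
There are trivial fibrations of semi-simplicial spaces, natural in $\mu$,
\[
\PreFlow^\mu\longleftarrow\PreFlow^\mu_c\xrightarrow{\ R\ }\Nv(\Tw^\mu).
\]
\end{theorem}

In particular we need not know beforehand that flow categories form an $\infty$-category. From \cite{HO} we take only definitions. One convention, concerning an auxiliary order on the objects, is discussed in Remark~\ref{rem:order}.

The map $R$ has an explicit description. For an object $p$ of a flow category $\bX$, we glue the trajectories starting at $p$ into a locally compact space $W(p)$, which plays the role of the unstable manifold. By Atiyah duality, the compactly supported stable cohomotopy of the $W(p)$ is a presheaf on $\bX$ twisted by the index bundle. A $\mu$-structure is a functor from $\bX$ to $\cC$ over $U/O$, and $R(\bX)$ is the left Kan extension of this presheaf. No embeddings are chosen, and naturality in $\mu$ is automatic. To solve a lifting problem for $R$ we supply the missing manifolds one at a time. At each step the boundary of the manifold is known, along with a nullhomotopy of its Pontrjagin--Thom class, and we choose a nullbordism inducing that nullhomotopy.

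Several of the ideas come from elsewhere. The map $R$ is a form of the construction of \cite{CJS}. Compactified manifolds with corners serve as models for bar constructions in the work of Ching--Salvatore \cite{CS} and Malin \cite{Mal} on Koszul self-duality, and this suggested the spaces $W(p)$. Our treatment of duality through Euclidean charts follows Lurie \cite[\S5.5.6]{HA} and Ayala--Francis \cite{AF}. External collars are used in \cite{FOOO}, and bordism with corners is developed in \cite{Lau}. Porcelli--Smith \cite{PS} build flow modules inductively, with obstructions in bordism groups. A coherent Pontrjagin--Thom isomorphism has recently been obtained by other means by Blakey--Keenan \cite{BK}, who also suggest constructing a functor directly on flow simplices. We do not use their results.

\subsection*{Terminology and Notation}
\begin{itemize}
\item We put $G=\mathbb Z\times BO$, so that $U/O=BG$. The $\infty$-category of spaces is $\cS$.
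\item We put $\bR_+=(0,\infty)$ and $H=[0,\infty)$. The one-point compactification of $W$ is $W^+$. For integers $j\le k$, the symbols $(j,k)$ and $(j,k]$ denote intervals of integers.
\item A \emph{filter} in a poset is an upward closed subset, and an \emph{ideal} is a downward closed one. A subset is \emph{convex} if it contains everything between two of its elements.
\item The topological category $\fC[n]$ presenting $[n]$ has $\fC[n](j,k)=[0,1]^{(j,k)}$. Composition inserts the coordinate $0$, and face inclusions insert $1$. For $n\geq 1$ we write $\square=\fC[n](0,n)$. Extending a diagram $Z\colon\del\Delta^n\to\cD$ to $\Delta^n$ is the same as extending the induced map $\del\square\to\Map(Z_0,Z_n)$ to $\square$; see \cite[\S1.1.5, \S2.2]{HTT}.
\end{itemize}

\section{Categorical Preliminaries}

In this section we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:fib}, and explain how to make twisted presheaves out of locally compact spaces.

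\subsection{Trivial fibrations}
A map of semi-simplicial spaces is a \emph{trivial fibration} if it has the right lifting property for all $\del\Delta^n\to\Delta^n$, and hence for all inclusions of semi-simplicial sets. An \emph{inner Kan space} is a semi-simplicial space in which inner horns can be filled. An edge $e$ is an \emph{equivalence} if one can fill all horns $\Lambda^n_0$ with first edge $e$ and all horns $\Lambda^n_n$ with last edge $e$, for $n\ge2$. It is \emph{idempotent} if some $2$-simplex has all faces equal to $e$. An inner Kan space is \emph{quasi-unital} if each vertex carries an idempotent equivalence, and a map is quasi-unital if it preserves such edges.

Oldervoll \cite[Theorem 1.3]{Old} constructs a functor $\mathcal T$ from quasi-unital inner Kan spaces and maps to $\infty$-categories. It inverts trivial fibrations and satisfies $\mathcal T\Nv\simeq\mathrm{id}$. By definition, $\Flow^\mu=\mathcal T(\PreFlow^\mu)$.

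\begin{lem}\label{lem:formal}
Let $A_\mu\leftarrow A'_\mu\to\Nv(\cD_\mu)$ be trivial fibrations, functorial in a parameter $\mu$. Then $A_\mu$ is a diagram of quasi-unital inner Kan spaces and quasi-unital maps, and $\mathcal T(A_\mu)\simeq\cD_\mu$ naturally in $\mu$.
\end{lem}

\begin{proof}
Along a trivial fibration, any horn can be lifted, with a prescribed lift of one of its edges. A horn in the source has a filler if and only if its image has one. So the source is inner Kan if and only if the target is, and an edge is an equivalence if and only if its image is. It follows that $A_\mu$ and $A'_\mu$ are inner Kan and that all maps in the diagram preserve equivalences. Every semi-simplicial map preserves idempotents.

Given a vertex $x$ of $A'_\mu$, the identity simplices at its image form a map from the terminal semi-simplicial set to $\Nv(\cD_\mu)$. A lift extending $x$ gives an idempotent equivalence at $x$, and hence at the image of $x$ in $A_\mu$. Now apply $\mathcal T$.
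\end{proof}

\subsection{Twisted presheaves}\label{sec:twisted}
Write $\xi\mapsto\bS^\xi$ for the $J$-homomorphism $G\to\Pic(\bS)$, and $\Th\colon\cS_{/G}\to\Sp$ for its symmetric monoidal colimit-preserving extension. The action of $G$ on $\Sp$ defines a bundle of $\infty$-categories $\cE\to BG^{\op}$. For $\mu\colon\cC\to BG$, the $\infty$-category $\Tw^\mu$ consists of the sections of $\cE$ over $\cC^{\op}$. By lax additivity \cite{CDW}, this oplax limit is also the oplax colimit used in \cite[\S4.1]{HO}.

We equip objects of $\cC$ with paths from their images to the basepoint of $BG$. Then $\Map_\cC(c,d)$ becomes an object $\mu(c,d)$ of $\cS_{/G}$. A twisted presheaf consists of spectra $F(c)$ and coherent maps $\bS^{\mu(x)}\otimes F(d)\to F(c)$ for $x\colon c\to d$.

The $\infty$-category of sections is presentable and stable, with pointwise limits and colimits. By the formula for relative left Kan extensions \cite[\S4.3.2]{HTT}, evaluation at $d$ is corepresented by an object $y(d)$ with
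\[
y(d)(c)\simeq\Th\mu(c,d).
\]
Thus the $y(d)$ are compact generators. Changing the path at $d$ produces all shifts of $y(d)$. Restriction along a functor $f$ over $BG$ has a left adjoint $f_!$, and $f_!y(d)\simeq y(fd)$. These left adjoints make $\Tw^{(-)}$ a functor to $\PrSt$.

Let $\sfX$ be a category enriched in $\cS_{/G}$, in the sense of \cite{GH}, with a set of objects. Its strings of composable morphisms form a Segal space with a map to the bar construction $G^\bullet$. Completing gives an $\infty$-category $\Pi\sfX$ over $BG$. A \emph{module} over the spectral category $\Th\sfX$ consists of spectra $F(p)$ with a coherent action $\Th\sfX(p,q)\otimes F(q)\to F(p)$.

\begin{lem}\label{lem:module}
A module $F$ over $\Th\sfX$ determines a twisted presheaf on $\Pi\sfX$ with the same values, naturally in the pair $(\sfX,F)$. The counit $y(q)\otimes F(q)\to F$, evaluated at $p$, is the action map.
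\end{lem}

\begin{proof}
Let $\Sp^\circledast\to\Sp^\otimes\to\Delta^{\op}$ encode the left action of $\Sp$ on itself, so that the fiber of $\Sp^\circledast$ over $[k]$ is $\Sp^k\times\Sp$ \cite[\S4.2.2]{HA}. Its base change to $G^\otimes$ encodes the action of $G$. In other words, this base change is the pullback of $\cE$ along the map from $G^\otimes$ to its classifying space.

Let $\cO\to\Delta^{\op}$ be the left fibration of strings $p_0\xrightarrow{x_1}\cdots\xrightarrow{x_k}p_k$ in $\sfX$, and let $\xi(x_l)\in G$ be the image of $x_l$. The module gives a functor $\cO\to\Sp^\circledast$. Restricting scalars along the tautological maps $\bS^{\xi(x_l)}\to\Th\sfX(p_{l-1},p_l)$ gives a section of $\cE$ over $\cO$, namely
\[
(x_1,\dots,x_k)\longmapsto\bigl(\xi(x_1),\dots,\xi(x_k);F(p_k)\bigr).
\]
This section inverts the morphisms of $\cO$ that preserve the last vertex. The localization of $\cO$ at those morphisms is $(\Pi\sfX)^{\op}$. Indeed, this is true naturally for every simplicial space: both constructions preserve colimits, and for $\Delta^k$ the last vertex functor $\Delta_{/[k]}\to[k]$ has the fully faithful right adjoint $j\mapsto([j]\subset[k])$. So the section descends. The counit and the action map are induced by the same cocone $\bS^{\xi(x)}\otimes F(q)\to F(p)$, indexed by $x\in\sfX(p,q)$.
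\end{proof}

\subsection{Compact supports}
Call a locally compact space $W$ \emph{tame} if $W^+$ is an absolute neighborhood retract (ANR). Compact ANRs are finitely dominated. They are closed under products and under attachment along closed sub-ANRs, and the inclusion of a closed sub-ANR is a cofibration \cite{Hu}.

Let $\cL$ be the topological category of tame spaces, in which a morphism from $W$ to $W'$ is a pointed map $W'^+\to W^+$. An open embedding $W\to W'$ gives such a morphism, and so does a proper map $W'\to W$. Compactly supported stable cohomotopy
\[
\Gamma(W)=D(\Sigma^\infty W^+)
\]
is a symmetric monoidal functor from $(\cL,\times)$ to $\Sp$. We have $\Gamma(H\times W)=0$, and a closed tame subspace $W'\subset W$ gives a cofiber sequence
\begin{equation}\label{eq:loc}
\Gamma(W\setminus W')\to\Gamma(W)\to\Gamma(W').
\end{equation}
Let $\cM$ be the symmetric monoidal $\infty$-category of tame smooth manifolds without boundary and spaces of open embeddings. Throughout, components of a manifold may have different dimensions.

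\begin{prop}[Atiyah duality]\label{prop:atiyah}
The symmetric monoidal functors $V\mapsto\Th(-TV)$ and $V\mapsto\Gamma(V)$ on $\cM$ are equivalent.
\end{prop}

\begin{proof}
Let $\iota\colon\Euc\to\cM$ be the full subcategory of Euclidean spaces, so that $\Euc\simeq\coprod_dBO(d)$. For a symmetric monoidal functor $\Phi\colon\cM\to\Sp$, the counit of the monoidal adjunction $\iota_!\dashv\iota^*$ on presheaves gives a transformation of lax symmetric monoidal functors
\[
\colim_{E\in\Euc_{/V}}\Phi(E)\longrightarrow\Phi(V).
\]
Its source depends only on $\Phi\iota$, which for both of our functors is $E\mapsto\bS^{-E}$.

For $\Phi=\Th(-T)$ the map is an equivalence, since the space of charts of $V$ is equivalent to the frame bundle, and so $\Euc_{/V}\simeq V$. For $\Phi=\Gamma$ it is the Poincar\'e duality map, and is an equivalence by the usual argument. Namely, extend $\Gamma$ to all open $U\subset V$ as the colimit, over compact $C\subset U$, of the stable cohomotopy spectra of $(U,U\setminus C)$. This agrees with $\Gamma$ on tame spaces because ANRs are locally contractible. Both sides now satisfy Mayer--Vietoris, preserve increasing unions and agree on Euclidean spaces.
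\end{proof}

For closed $M$, the unit $\bS\to\Gamma(M)$ corresponds to the collapse map $\bS\to\Th(-TM)$ \cite{Ati}. For $E\in\cS_{/G}$, an \emph{$E$-structure} on $M$ is a map $-TM\to E$. The classical theorem therefore reads as follows.

\begin{theorem}[{Pontrjagin--Thom, see \cite[Chapter II]{Sto}}]\label{thm:PT}
Sending $M$ to the composite $\bS\to\Gamma(M)\simeq\Th(-TM)\to\Th(E)$ is an isomorphism from the bordism group of closed $E$-structured manifolds to $\pi_0\Th(E)$.
\end{theorem}

Conventions for Atiyah duality differ by the automorphism $-1$ of $TM$. This changes the map above by an automorphism of $\Th(E)$, so the statement is unaffected.

To handle virtual bundles we allow formal shifts. For $\cB=\cL$ or $\cM$, let $\cB^s$ have as objects the pairs $(W,K)$, where the \emph{shift} $K$ is a finite set. A morphism $(W,K)\to(W',K')$ is an injection $K\subset K'$ and a morphism from $W\times\bR_+^{K'\setminus K}$ to $W'$ in $\cB$. This is the Grothendieck construction of the diagonal action of the groupoid of finite sets on such pairs.

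If $\Phi$ is a symmetric monoidal functor on $\cB$ and $\Phi(\bR_+)$ is invertible, then $\Phi(W)\otimes\Phi(\bR_+^K)^{-1}$ is invariant under this action. It therefore defines a symmetric monoidal functor on $\cB^s$, naturally in $\Phi$. For $\Phi=-T$ this is the usual cancellation of trivial summands, where we trivialize $T\bR_+$ by $-\del/\del u$. Proposition~\ref{prop:atiyah} thus gives a symmetric monoidal equivalence on $\cM^s$,
\begin{equation}\label{eq:atiyah}
\Th(\bR^K\ominus TV)\simeq\Gamma(V,K).
\end{equation}
Finally we adjoin to $\cB^s$ an initial object, absorbing for the product, which $\Gamma$ sends to zero.

\section{Structured Flow Categories}

The goal of this section is to recall the definition of a flow simplex and to prove the one geometric result that we need, Proposition~\ref{prop:fill}.

\subsection{Manifolds with faces}
A \emph{manifold with faces} is a compact smooth manifold with corners $M$ whose boundary is covered by labeled faces $\del_aM$, in such a way that the $k$ local faces at a point of codimension $k$ have distinct labels. Its \emph{strata} are $M_\gamma=\bigcap_{a\in\gamma}\del_aM$.

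A \emph{normal framing} is an inward vector field $\nu_a$ along each face, tangent to the other faces. A \emph{collaring} is a germ of an inward vector field $\xi_a$ near each face, tangent to the other faces, such that the $\xi_a$ commute. Both structures pass to faces and to products.

\begin{lem}\label{lem:collar}
Normal framings of the faces of $M$ which agree on intersections extend to a normal framing of $M$. The same holds for collarings.
\end{lem}

\begin{proof}
In a corner chart, smooth functions given compatibly on some coordinate hyperplanes extend by inclusion--exclusion. A partition of unity now gives the first claim.

For the second, number the faces and suppose that $\xi_1,\dots,\xi_{m-1}$ have been chosen. We need an inward field $\xi_m$ which commutes with them and is the given field on each other face. These conditions are convex. For $x\in\del_mM$, let $\gamma=\{a<m: x\in\del_aM\}$. The flows of the $\xi_a$ identify a neighborhood of $x$ with an open subset of $M_\gamma\times H^\gamma$. If $\gamma\ne\emptyset$, pulling back the given field from $M_\gamma$ solves the problem near $x$. If $\gamma=\emptyset$, use inclusion--exclusion. Patch these local solutions with a partition of unity which is constant along $\xi_a$ near $\del_aM$ for each $a<m$. Such a partition is obtained by normalizing bump functions that are products in the coordinates above.
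\end{proof}

A \emph{system of strata} $\sfM$ is a finite family of collared manifolds with faces $M_\gamma$, indexed by sets of labels, which is closed under taking nonempty faces, with compatible identifications $\del_aM_\gamma=M_{\gamma\cup\{a\}}$. We allow additional empty members. Write $|\sfM|$ for the union. The bundles $TM_\gamma\oplus\bR^\gamma$ glue, by means of the $\xi_a$, to a bundle $T\sfM$ on $|\sfM|$. A manifold $M$ gives a system, and so does its boundary $\del M=(M_\gamma)_{\gamma\neq\emptyset}$. We attach \emph{external collars} by setting
\[
\widehat\sfM=\bigl\{(x,u)\in|\sfM|\times H^{\{\text{labels}\}} : M_{\supp u}\text{ belongs to }\sfM\text{ and contains }x\bigr\}.
\]
In particular $\widehat{\del M}\subset\widehat M$ is the open subset where $u\ne0$.

\begin{lem}\label{lem:hat}
The space $\widehat\sfM$ is a tame smooth manifold without boundary. The projection $\widehat\sfM\to|\sfM|$ is a homotopy equivalence, and is covered by a bundle map $T\widehat\sfM\to T\sfM$ taking $-\del/\del u_a$ to $\xi_a$. These structures are compatible with products and with the open embeddings $\widehat{M_\gamma}\times\bR_+^\gamma\to\widehat\sfM$.
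\end{lem}

\begin{proof}
For charts, continue the flow coordinate of each $\xi_a$ to negative values by $-u_a$. This gives the smooth structure and the bundle map. The compactification is built by attaching the spaces $M_\gamma\times[0,\infty]^\gamma$ along the boundaries of the cubes, so it is an ANR. The open subsets $\widehat{M_\gamma}\times\bR_+^\gamma$ cover $\widehat\sfM$, intersect in the same pattern as the $M_\gamma$, and project to them by homotopy equivalences. So the projection is a homotopy equivalence by the gluing lemma.
\end{proof}

Now let $\del M=(M_\gamma)_{\gamma\ne\emptyset}$ be a system of strata, not yet known to be a boundary, with an $E$-structure on its union. The proper map $|u|=\sum_au_a\colon\widehat{\del M}\to\bR_+$ gives
\[
\beta\colon\Gamma(\bR_+)\to\Gamma(\widehat{\del M})\to\Th(E).
\]
A \emph{filling} is a collared manifold $M$ with this boundary, together with an extension of the $E$-structure. For a filling, $|u|$ extends to a proper map $\widehat M\to H$. This factors $\beta$ through $\Gamma(H)=0$, and so determines a nullhomotopy of $\beta$.

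\begin{prop}\label{prop:fill}
Every nullhomotopy of $\beta$ is homotopic to one determined by a filling.
\end{prop}

\begin{proof}
Choose a smooth unbounded function $\varphi$ on $\bR$ which vanishes on $(-\infty,0]$ and has positive derivative on $\bR_+$. Then $\rho=\sum_a\varphi(u_a)$ is a proper submersion $\widehat{\del M}\to\bR_+$, properly homotopic to $|u|$. Hence $\widehat{\del M}\cong Q\times\bR_+$ for a closed manifold $Q$, and $\beta$ is the Pontrjagin--Thom class of $Q$. Since $\beta$ is null, $Q$ bounds as a structured manifold, by Theorem~\ref{thm:PT}.

For $0<\delta<\varphi(1)$, consider the compact manifold with faces
\[
M'=\{\rho\ge\delta\text{ and }u_a\le1\text{ for all }a\}\subset\widehat{\del M}.
\]
Its stratum $\{u_a=1\text{ for }a\in\gamma\}$ is $M_\gamma$ with external collars of length one. Choose a small $\epsilon>0$ and a diffeomorphism $[-1,\epsilon]\to[0,\epsilon]$ which is the identity near $\epsilon$. Applying it in every collar coordinate identifies this system of strata with $\del M$. The remaining face $Q'=\{\rho=\delta\}$ is disjoint from the others. Scaling $u$ deformation retracts $M'$ onto $\del M$, so the $E$-structure extends to $M'$. The collaring extends by Lemma~\ref{lem:collar}.

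If we attach external collars to $M'$ along $\del M$, the region between $Q'$ and a level set of $\rho$ in the new collars is a structured bordism from $Q'$ to $Q$. So $Q'$ bounds, and capping it off gives a filling $M$.

The nullhomotopy determined by $M$ differs from the given one by an element of $\pi_0\Th(E)$. Adding a closed component to $M$ changes this element by the Pontrjagin--Thom class of that component, since $|u|$ vanishes on it. By Theorem~\ref{thm:PT} we can make the difference zero.
\end{proof}

\subsection{Flow simplices}

\begin{definition}[\cite{AB,HO}]\label{def:simplex}
A \emph{flow $n$-simplex} $\bX$ has a set of objects $P=P_0\sqcup\dots\sqcup P_n$, where $p\in P_j$ has \emph{level} $i(p)=j$, and the following data.
\begin{enumerate}
\item For $p\ne q$ with $i(p)\le i(q)$, a normally framed manifold with faces $\bX(p,q)$. Its labels are the objects $r\neq p,q$ with $i(p)\le i(r)\le i(q)$, and the integers in $(i(p),i(q))$.
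\item Associative diffeomorphisms $\bX(p,r)\times\bX(r,q)\cong\del_r\bX(p,q)$ preserving labels and normal framings. In particular, the faces labeled $r$ and $i(r)$ are disjoint.
\end{enumerate}
Writing $p<q$ when $\bX(p,q)\ne\emptyset$, we require that $<$ is a partial order with finitely many elements above each object. For nonempty $S\subset[n]$, the \emph{face} $\bX_S$ has the objects with level in $S$, and $\bX_S(p,q)$ is the stratum of $\bX(p,q)$ labeled by $(i(p),i(q))\setminus S$.
\end{definition}

Adjoining identities makes $\bX$ a topological category. Its \emph{index bundle} is
\[
I(p,q)=T\bX(p,q)\oplus\bR^{\{q\}}\ominus\bR^{(i(p),i(q)]}.
\]
Identifying $\bR^{\{r\}}$ with $\nu_r$ makes $I$ compatible with composition, and identifying $\bR^{\{k\}}$ with $\nu_k$ makes it compatible with faces. Thus $-I$ enriches $\bX$ in $\cS_{/G}$, and we obtain an $\infty$-category $\Pi\bX$ over $BG$.

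\begin{definition}
A \emph{$\mu$-structure} on $\bX$ is a functor $f\colon\Pi\bX\to\cC$ over $BG$. We write $c_p=f(p)$. The $n$-simplices of the semi-simplicial space $\PreFlow^\mu$ are the pairs $(\bX,f)$, with $\bX$ in the groupoid of flow $n$-simplices. Functoriality in $\mu$ is by composition.
\end{definition}

\begin{rem}
This unwinds \cite[\S3.2--3.3]{HO}. A stratification by the arc category used there is a labeling of faces as above. A structure is there an enriched functor from $-I$ to the base change of the Segal space of $\cC$ along $G^\bullet\to BG$. By the universal properties of base change and completion, this is a functor $\Pi\bX\to\cC$ over $BG$.
\end{rem}

\begin{rem}\label{rem:order}
In \cite{HO} the finiteness condition is imposed through an auxiliary order containing $<$, on which nothing is meant to depend. As in \cite{AB}, we do not record such an order. Recording one on each $P_j$ changes $\PreFlow^\mu$ only by a trivial fibration. The auxiliary relations between different levels, however, cannot be recorded if $\PreFlow^\mu$ is to be inner Kan. For example, take a horn $\Lambda^3_1$ with one object in each level, all manifolds empty, and only the relations $0<2$ and $2<3$. No partial order extends it.
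\end{rem}

A flow simplex is \emph{collared} if its manifolds have collarings compatible with composition. Collared simplices with $\mu$-structure form the semi-simplicial space $\PreFlow_c^\mu$. Lemma~\ref{lem:collar} and induction on the dimension of $\bX(p,q)$ give the first half of Theorem~\ref{thm:fib}.

\begin{lem}\label{lem:forget}
The forgetful map $\PreFlow^\mu_c\to\PreFlow^\mu$ is a trivial fibration. \qed
\end{lem}

We do not ask that $\xi_a$ restricts to $\nu_a$. The straight line between them consists of normal framings compatible with composition and faces, so it naturally identifies the two index bundles. From now on all flow simplices are collared, and we compute $I$ using the $\xi_a$.

\subsection{Partial flow simplices}
We shall build flow simplices one manifold at a time, and need a name for the intermediate stages.

\begin{definition}
A \emph{partial flow $n$-simplex} $\bY$ consists of the data of a flow $n$-simplex and of its proper faces, except that $\bY(p,q)$ is \emph{missing} for some pairs $(p,q)\in P_0\times P_n$. If $(p,q)$ is present and one of $(p,r)$, $(r,q)$ is missing, we require the other to be present and empty. If $n=0$, we also require the sources of missing pairs to be minimal objects.
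\end{definition}

Each stratum $\bY_\gamma(p,q)$ is a product of manifolds $\bY_S(r,r')$, and we call it \emph{present} if all its factors are. The present strata form a system. For a missing pair we write $\bY(p,q)$ for their union. With this convention the order $<$, the $\infty$-category $\Pi\bY$ and $\mu$-structures are defined as before. An \emph{inclusion} of partial flow simplices is a composite of inclusions of faces, inclusions of filters of objects, and maps which supply missing manifolds.

\begin{lem}\label{lem:cells}
If a missing manifold $M$ from $p$ to $q$ is supplied, then extending a $\mu$-structure amounts to extending the map $-I\to\mu(c_p,c_q)$ from $\del M$ to $M$. A $\mu$-structure on a union of partial flow simplices is a compatible family of $\mu$-structures on them and their intersections.
\end{lem}

\begin{proof}
Every morphism of $\bY$ factors uniquely into interior points of present manifolds $\bY_S(r,r')$. Hence the topological category $\bY$ is built from its objects by freely attaching these manifolds along their boundaries, in order of dimension. Such attachments are cofibrations of topological categories \cite{BM}. Therefore $\Pi$ takes them to pushouts, and takes unions of subcomplexes to colimits.
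\end{proof}

In particular, for $n\geq1$, a map $\del\Delta^n\to\PreFlow_c^\mu$ is a $\mu$-structured partial flow simplex in which all of $P_0\times P_n$ is missing.

\section{The Twisted Presheaves of a Flow Simplex}

In this section we construct the map $R$. Fix a partial flow $n$-simplex $\bY$. All spaces and maps defined below are strictly natural for inclusions.

\subsection{Spaces of trajectories}
Let $V(p,p)$ be a point, and for $p\ne q$ put
\[
V(p,q)=\widehat{\bY(p,q)}\times\bR_+,
\]
using the system of present strata. We call the last coordinate $u_q$. Concatenation identifies $V(p,r)\times V(r,q)$ with the open subset $\{u_r>0\}$ of $V(p,q)$. For a face $\bY_S$ we likewise have an open embedding of $V_S(p,q)\times\bR_+^{(i(p),i(q))\setminus S}$.

Give $V(p,q)$ the shift $(i(p),i(q)]$. Here and below, we use the initial object whenever levels decrease. Then $V$ is a category enriched in $\cM^s$. By Lemma~\ref{lem:hat}, the projection $V\to\bY$ identifies $\bR^{(i(p),i(q)]}\ominus TV(p,q)$ with $-I(p,q)$, compatibly with composition and inclusions. So by \eqref{eq:atiyah} and Lemma~\ref{lem:module}, \emph{applying $\Gamma$ to a $V$-module in $\cL^s$ gives a twisted presheaf on $\Pi\bY$.}

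Let $L\subset P_j$ be convex. If $n=0$, assume that $L$ contains no source of a missing pair. As a set, put
\[
W_L(p)=\coprod_{q\in L}V(p,q).
\]
We topologize $W_L(p)^+$ as a quotient of the disjoint union of finitely many compact \emph{pieces}. These are the point $\infty$, the point $V(p,p)$ if $p\in L$, and the spaces
\[
\bY_\gamma(p,q)\times[0,\infty]^{\gamma\cup\{q\}}
\]
for $q\in L$ and $\bY_\gamma(p,q)$ present and nonempty. A point $(x,u)$ of such a piece goes to $\infty$ if some coordinate is infinite. Otherwise, let $r$ be the last object in $\{p\}\cup\supp u$, and discard the part of $(x,u)$ after $r$. If $r\notin L$, or if the remaining support labels a missing stratum, the point goes to $\infty$. If not, what remains is a point of $V(p,r)\subset W_L(p)$.

Consider the boundary of the cube in a piece. For $a\in\gamma$, the face $u_a=0$ maps to the piece for $\gamma\setminus\{a\}$, or to $\infty$ if that stratum is missing. The face $u_q=0$ projects to the piece ending at the preceding object if this object lies in $L$, and otherwise maps to $\infty$ by convexity. So $W_L(p)^+$ is built by attaching the pieces along the boundaries of the cubes, and $W_L(p)$ is tame. Moreover $W_{\{q\}}(p)=V(p,q)$.

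A piece having $u_r$ as a coordinate is the product of a piece of $V(p,r)$ and a piece of $W_L(r)$. Hence concatenation identifies $V(p,r)\times W_L(r)$ with the open subset $\{u_r>0\}$ of $W_L(p)$. With the shift $(i(p),j]$ on $W_L(p)$, this makes $W_L$ a $V$-module in $\cL^s$.

\begin{definition}
Let $F_L=\Gamma(W_L)$ be the resulting twisted presheaf on $\Pi\bY$. For $L=P_j$ we write $W_j$ and $F_j$.
\end{definition}

\begin{lem}\label{lem:F}
The twisted presheaves $F_L$ have the following properties.
\begin{enumerate}
\item We have $F_{\{q\}}\simeq y(q)$.
\item For a filter $L'$ of $L$ there is a cofiber sequence $F_{L'}\to F_L\to F_{L\setminus L'}$. Moreover $F_L$ is the colimit of the $F_{L'}$ over the finite filters $L'$ of $L$.
\item If $\phi\colon\bY'\to\bY$ is an inclusion and $F_L$ is defined for both, then $\phi_!F_L^{\bY'}\to F_L^{\bY}$ is an equivalence.
\end{enumerate}
\end{lem}

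\begin{proof}
The point $V(q,q)$ gives a map $y(q)\to F_{\{q\}}$. By Lemma~\ref{lem:module}, its value at $p$ is the equivalence \eqref{eq:atiyah} for $V(p,q)$. This proves (1). The subspace $W_{L'}(p)\subset W_L(p)$ is open with complement $W_{L\setminus L'}(p)$, so \eqref{eq:loc} applies. It is all of $W_L(p)$ once $L'$ contains the finitely many $q\geq p$ in $L$. This proves (2). By (2) it suffices to check (3) when $L=\{q\}$, and then it follows from (1).
\end{proof}

\begin{ex}
Suppose that $n=0$ and that there are two objects $p<q$, so that $M=\bY(p,q)$ is closed. Then $W_0(p)$ is the open cone on $M$. The presheaf $F_0$ has cells $y(q)$ and $y(p)$, and the attaching map is, up to sign, the desuspension of the collapse map $\bS\to\Th(-TM)$.
\end{ex}

\subsection{The realization map}
Next we join the $F_j$ into an $n$-simplex. For each level $l$, define
\[
h_l=u_l-\sum_{r\in P_l}u_r,
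\]
where absent coordinates count as zero. The faces labeled $l$ and $r\in P_l$ are disjoint. So $h_l$ is positive where the trajectory omits the level $l$, and negative where it breaks or ends at that level.

For $s\in[0,1]$ define $e_s\colon[-\infty,\infty]\to(\bR_+)^+$ by
\[
e_s(h)=\tan\bigl(\arctan h+(1-s)\tfrac\pi2\bigr)
\]
when the argument of $\tan$ lies in $(0,\frac\pi2)$, and by $e_s(h)=\infty$ otherwise. We need the following properties.
\begin{itemize}
\item Each $e_s$ sends $\pm\infty$ to the basepoint.
\item The map $e_1$ is the collapse onto $\bR_+$, and $e_0$ is the collapse onto $(-\infty,0)$ followed by $h\mapsto-1/h$.
\item The map $s\mapsto e_s(0)$ is a homeomorphism $[0,1]/\{0,1\}\to(\bR_+)^+$.
\end{itemize}

Let $i(p)\le j<k$. For $w=(x,u)\in W_k(p)$, let $w|_j\in W_j(p)^+$ be obtained by discarding everything after the last object of level $j$ in $\{p\}\cup\supp u$. If there is no such object, put $w|_j=\infty$. For $s\in\fC[n](j,k)$, put $s_k=0$ and define
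\begin{equation}\label{eq:g}
g^s\colon W_k(p)^+\to W_j(p)^+\wedge\bigl(\bR_+^{(j,k]}\bigr)^+,\qquad
g^s(w)=w|_j\wedge\bigwedge_{j<l\le k}e_{s_l}(h_l(w)).
\end{equation}
When continuous, this is a morphism from $W_j(p)$ to $W_k(p)$ in $\cL^s$.

\begin{prop}\label{prop:g}
For a flow simplex, the maps $g^s$ make $j\mapsto W_j$ a continuous functor from $\fC[n]$ to $V$-modules. For a partial flow simplex with $n\ge1$, the same holds with $\fC[n](0,n)=\square$ replaced by $\del\square$. These functors are natural for inclusions.
\end{prop}

\begin{proof}
On a piece of $W_k(p)^+$, truncation is either constant at $\infty$ or the projection to a piece of $W_j(p)^+$. So \eqref{eq:g} is continuous on each piece, and we must check that it gives the basepoint at the points sent to $\infty$. There are three kinds of such points. If a coordinate is infinite, then either $w|_j=\infty$ or some $h_l$ with $l>j$ is infinite. If all coordinates in $P_k$ vanish, then $e_0(h_k)=e_0(0)=\infty$. If the stratum is missing, then $i(p)=0$, $k=n$, and all coordinates of level in $(0,n)$ vanish. In this case $w|_j=\infty$ for $j>0$, while for $j=0$ and $s\in\del\square$ some factor $e_{s_l}(0)$ is the basepoint.

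The map $g^s$ commutes with the action of $V(p,r)$ for $i(r)\le j$, because truncation and the functions $h_l$ with $l>j$ only involve the part of $w$ after $r$.

For composition, suppose that $s_m=0$ with $j<m<k$. If $h_m(w)\ge0$, then $e_0(h_m(w))$ and $w|_m$ are both basepoints. Otherwise $(w|_m)|_j=w|_j$, and $h_l(w|_m)=h_l(w)$ for $l\le m$. In either case $g^s$ is the composite through $W_m$.

For the face omitting $m$, suppose that $s_m=1$. Then $e_1(h_m)$ is $u_m$ on $\{u_m>0\}$ and the basepoint elsewhere. This is exactly the collapse which defines the face inclusion in $\cL^s$. Naturality for the other inclusions is clear from the formula.
\end{proof}

Apply $\Gamma$. By Lemma~\ref{lem:F}(3), every flow $n$-simplex $\bX$ acquires a diagram $F_0\to\dots\to F_n$ of twisted presheaves on $\Pi\bX$, and these diagrams are natural when a face inclusion $\phi$ acts by $\phi_!$. No structure $\mu$ has been used so far.

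\begin{definition}
The \emph{realization map} $R\colon\PreFlow^\mu_c\to\Nv(\Tw^\mu)$ sends $(\bX,f)$ to the $n$-simplex $f_!F_0\to\dots\to f_!F_n$.
\end{definition}

It is semi-simplicial and natural in $\mu$ because $f\mapsto f_!$ is a functor on $\Cat_{\infty/BG}$.

\section{Realization is a Trivial Fibration}

The goal of this section is to solve all lifting problems for $R$. Given a $\mu$-structure $f$, we write $Z_L=f_!F_L$. By Lemma~\ref{lem:F}(3), this object does not change when we enlarge a partial flow simplex. The unit of $f_!\dashv f^*$ gives maps
\[
\Gamma(W_L(p))\to Z_L(c_p),
\]
compatible with inclusions and with the cofiber sequences of Lemma~\ref{lem:F}(2). For $L=\{q\}$ this is the map $\Th(-I(p,q))\to\Th\mu(c_p,c_q)$ given by the structure.

\subsection{Filling a row}\label{sec:row}
Let $n\ge0$, let $\bY$ be a $\mu$-structured partial flow $n$-simplex, and let $p\in P_0$ be minimal. Put $L=P_n\setminus\{p\}$, and suppose that the missing pairs are exactly the $(p,q)$ with $q\in L$. In this subsection every space to which we apply $\Gamma$ carries the shift $(0,n]$, which we omit from the notation.

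On $W_L(p)$ consider the functions
\[
t_0=\sum_{a\notin L}u_a,\qquad t=\sum_{a\in L}u_a.
\]
A stratum from $p$ to an element of $L$ is missing precisely when all its labels lie in $L$. So $(t_0,t)$ is a proper map $W_L(p)\to\bR_+\times\bR_+$, and it gives
\[
\alpha\colon\Gamma(\bR_+\times\bR_+)\to\Gamma(W_L(p))\to Z_L(c_p).
\]

For an ideal $\Lambda\subset L$, a \emph{$\Lambda$-row} is a $\mu$-structured enlargement of $\bY$ obtained by supplying the manifolds from $p$ to all $q\in\Lambda$. In a $\Lambda$-row, $(t_0,t)$ is a proper map $W_\Lambda(p)\to H\times\bR_+$. Since $\Gamma(H\times\bR_+)=0$, this determines a nullhomotopy $\eta_\Lambda$ of the image of $\alpha$ in $Z_\Lambda(c_p)$.

\begin{prop}\label{prop:row}
Every nullhomotopy $\eta$ of $\alpha$ is homotopic to $\eta_L$ for some $L$-row.
\end{prop}

\begin{proof}
Call a $\Lambda$-row \emph{good} if $\eta_\Lambda$ is homotopic to the image of $\eta$.

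We first find a good row with $L\setminus\Lambda$ finite. The ideal $\Lambda_0=\{q\in L:\bY(p,q)=\emptyset\}$ is cofinite. For any ideal $\Lambda\subset\Lambda_0$ we may supply empty manifolds, and then $\eta_\Lambda$ is the image of $\eta_{\Lambda_0}$. The difference between $\eta_{\Lambda_0}$ and the image of $\eta$ lies in a homotopy group of $Z_{\Lambda_0}(c_p)$. By Lemma~\ref{lem:F}(2), the filtered colimit of the $Z_\Lambda$ over cofinite ideals is zero. So the difference vanishes for some cofinite $\Lambda$.

It now suffices to extend a good $\Lambda$-row to a good $\Lambda'$-row, where $\Lambda'=\Lambda\cup\{q\}$ and $q$ is minimal in $L\setminus\Lambda$. On $W_{\Lambda'}(p)$ write $t=t_1+t_2$ with $t_2=u_q$. In the $\Lambda$-row, only the top stratum from $p$ to $q$ is missing from this space. We therefore have a proper map
\[
(t_0,t_1,t_2)\colon W_{\Lambda'}(p)\to\Theta=\{(t_0,t_1)\ne0,\ (t_1,t_2)\ne0\}\subset H^3.
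\]
The preimage of $\{t_2>0\}$ is $V(p,q)$, and that of $\{t_2=0\}=H\times\bR_+$ is $W_\Lambda(p)$. This gives a map of cofiber sequences
\begin{equation}\label{eq:step}
\begin{tikzcd}
\Gamma(\Theta_{t_2>0})\arrow[r,"\simeq"]\arrow[d,"\beta"']&\Gamma(\Theta)\arrow[r]\arrow[d]&\Gamma(H\times\bR_+)=0\arrow[d]\\
\Th\mu(c_p,c_q)\arrow[r]&Z_{\Lambda'}(c_p)\arrow[r]&Z_\Lambda(c_p).
\end{tikzcd}
\end{equation}
The image of $\alpha$ in $Z_{\Lambda'}(c_p)$ is the middle vertical map precomposed with
\[
\Gamma(\bR_+\times\bR_+)\to\Gamma(\Theta_{t_0>0})\to\Gamma(\Theta).
\]
The first of these maps is an equivalence because $(t_0,t_1+t_2)$ is a trivial bundle of closed intervals. The second is an equivalence because $\Theta_{t_0=0}=\bR_+\times H$. Thus the image of $\alpha$ is identified with the image of $\beta$, and $\eta_\Lambda$ is the nullhomotopy supplied by the bottom cofiber sequence. Since that sequence is also a fiber sequence, goodness says that the image of $\eta$ in $Z_{\Lambda'}(c_p)$ comes from a nullhomotopy $\eta'$ of $\beta$.

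The present strata from $p$ to $q$ form a system $\del M$, and $V(p,q)=\widehat{\del M}\times\bR_+$, with $|u|=t_0+t_1$ on the first factor. So $\beta$ is the map of Proposition~\ref{prop:fill} for $E=\mu(c_p,c_q)\oplus\bR\ominus\bR^{(0,n]}$. Choose a filling $M$ which determines $\eta'$. By Lemmas~\ref{lem:collar} and~\ref{lem:cells}, it gives a $\Lambda'$-row.

In this row, $(t_0,t_1,t_2)$ extends to a proper map to $\Theta'=\{(t_1,t_2)\ne0\}\subset H^3$. The left square of \eqref{eq:step} therefore factors through $\Gamma(\Theta'_{t_2>0})\to\Gamma(\Theta')$. Both of these spectra vanish, as both spaces have a factor $H$. The resulting nullhomotopies are $\eta'$ and $\eta_{\Lambda'}$ respectively. Hence $\eta_{\Lambda'}$ is the image of $\eta'$, and the new row is good.
\end{proof}

\subsection{Lifting objects}

\begin{prop}\label{prop:objects}
Every $Z\in\Tw^\mu$ is equivalent to the realization of a $\mu$-structured flow category.
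\end{prop}

\begin{proof}
Let $\bX$ be a structured flow category with objects $L$. Adjoin an object $p$, with any value $c_p$, and declare all pairs $(p,q)$ missing. Then $W_L(p)$ is empty, so a nullhomotopy of $\alpha$ is a map
\[
\Gamma(\{0\}\times\bR_+)=\bS^{-1}\to Z_L(c_p).
\]
In an $L$-row, $t\colon W_{L\cup\{p\}}(p)\to H$ is proper, with the point $V(p,p)$ over $0$ and $W_L(p)$ over $\bR_+$. Comparing the sequences \eqref{eq:loc}, we see that $\eta_L$ is, up to a universal sign, the connecting map of
\[
Z_L\to Z_{L\cup\{p\}}\to y(c_p).
\]
By Proposition~\ref{prop:row}, the cofiber of any map $\Sigma^{-1}y(c)\to R(\bX)$ is therefore realized by adjoining one object to $\bX$. By Lemmas~\ref{lem:cells} and~\ref{lem:F}, we may attach any set of cells at once.

Start with $\bX^0=\emptyset$. Given a map $R(\bX^m)\to Z$ with fiber $C_m$, form $\bX^{m+1}$ by attaching a cell for each homotopy class of maps $\Sigma^{-1}y(c)\to C_m$, with $c$ running over a set of representatives. The map to $Z$ extends, and $C_m\to C_{m+1}$ is zero on the homotopy groups of all values. So $\colim_mC_m=0$. Each $\bX^m$ is a filter in the next, so their union is a flow category, and its realization is $Z$.
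\end{proof}

\subsection{Lifting higher simplices}

\begin{prop}\label{prop:higher}
The map $R$ has the right lifting property for $\del\Delta^n\to\Delta^n$ when $n\ge1$.
\end{prop}

\begin{proof}
We are given a structured partial flow simplex $\del\bX$, with all of $P_0\times P_n$ missing, and an $n$-simplex $\sigma$ of $\Tw^\mu$ whose boundary is its realization. Put $L=P_n$. By Proposition~\ref{prop:g}, this boundary induces the map $f_!g\colon\del\square_+\otimes Z_{P_0}\to Z_L$.

\emph{Step 1: reduction to one new object.}
For a filter $A\subset P_0$, let $\cQ(A)$ be the space of maps $\square_+\otimes Z_A\to Z_L$ extending the given map on $\del\square_+\otimes Z_A$. The simplex $\sigma$ gives compatible points $\sigma_A\in\cQ(A)$. A structured flow simplex $\bX^A$ on the objects $A\sqcup P_1\sqcup\dots\sqcup P_n$ which extends the restriction of $\del\bX$ gives another point $g_A\in\cQ(A)$, by \eqref{eq:g}. A \emph{solution over $A$} is such an $\bX^A$ together with a path from $g_A$ to $\sigma_A$. We need a solution over $P_0$.

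Let $A_m$ consist of the elements of $P_0$ having fewer than $m$ elements of $P_0$ strictly above them. There is a solution over $A_0=\emptyset$, and $\cQ(P_0)=\lim_m\cQ(A_m)$. So it suffices to extend solutions from $A_m$ to $A_{m+1}$. The new elements $p$ are pairwise incomparable, and $Z_{A_{m+1}}$ is the pushout of the $Z_{A_m\cup\{p\}}$ under $Z_{A_m}$. By Lemma~\ref{lem:cells} we can treat them independently.

Suppose then that we have a solution over $A$, and that $A'=A\sqcup\{p\}$ is a filter. Let $\cQ'$ be the fiber of $\cQ(A')\to\cQ(A)$ over $g_A$. The point $\sigma_{A'}$ and the given path define a point of $\cQ'$. Let $\bY$ be the union of $\bX^A$ and the restriction of $\del\bX$ to $A'\sqcup P_1\sqcup\dots\sqcup P_n$. We are in the situation of Section~\ref{sec:row}, and every $L$-row gives a point $g_{A'}\in\cQ'$. We must show that such points meet every component of $\cQ'$.

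\emph{Step 2: identification of $\cQ'$.}
Enlarge $W_L(p)$ to a tame space $\overline W(p)=W_L(p)\cup\bR_+$ as follows. Use the same pieces and one more piece $[0,\infty]$, and send a point with $t_0=0$ to the point $t$ of the new piece rather than to $\infty$. For $r\ne p$, put $\overline W(r)=W_L(r)$. Since $p$ is minimal and $W_L(p)$ is open in $\overline W(p)$, this is a $V$-module. Let $\overline F$ be the associated twisted presheaf on $\Pi\bY$.

The map $(t_0,t)$ extends to a proper map $\overline W(p)\to H\times\bR_+$. The maps $g^s$ extend to $\overline W(p)^+$ for all $s\in\square$, because where $t_0=0$ the formula \eqref{eq:g} depends only on $s$ and $t$:
\begin{equation}\label{eq:top}
g^s=V(p,p)\wedge e_{s_1}(0)\wedge\dots\wedge e_{s_{n-1}}(0)\wedge e_0(-t).
\end{equation}
This is the basepoint if $s\in\del\square$, and it becomes the basepoint after collapsing $W_{A'}(p)^+$ onto $W_A(p)^+$. We obtain a commutative diagram
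\[
\begin{tikzcd}
\Gamma(\bR_+\times\bR_+)\otimes y(p)\arrow[r]\arrow[d]&F_L\arrow[d]&(\del\square_+\otimes F_{A'})\cup(\square_+\otimes F_A)\arrow[l,"g"']\arrow[d]\\
\Gamma(H\times\bR_+)\otimes y(p)\arrow[r]&\overline F&\square_+\otimes F_{A'}\arrow[l,"g"']
\end{tikzcd}
\]
in which the left column has the shift $(0,n]$, and the union is a pushout under $\del\square_+\otimes F_A$.

Both squares are pushouts. Indeed, since $p$ is minimal, the three vertical cofibers vanish at all objects other than $p$. At $p$, the left map of cofibers is the identity of $\Gamma(\{0\}\times\bR_+)$. The right one is adjoint to the map $(\square/\del\square)\wedge(\bR_+)^+\to(\bR_+^{(0,n]})^+$ given by \eqref{eq:top}, which is a homeomorphism.

Applying $f_!$ gives equivalences
\[
\{\text{nullhomotopies of }\alpha\}\ \simeq\ \{\text{retractions of }Z_L\to f_!\overline F\}\ \simeq\ \cQ'.
\]
For an $L$-row, the space $W_L(p)$ formed in that row has a proper map to $\overline W(p)$, which is the identity where $t_0>0$ and is $t$ where $t_0=0$. This defines a map of modules, and hence a retraction $f_!\overline F\to Z_L$. The proper map commutes with $(t_0,t)$ and with $g$. So the retraction corresponds to $\eta_L$ on the left and to $g_{A'}$ on the right. By Proposition~\ref{prop:row}, every component of $\cQ'$ arises in this way.
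\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fib} and~\ref{thm:main}]
Lemma~\ref{lem:forget} and Propositions~\ref{prop:objects} and~\ref{prop:higher} prove Theorem~\ref{thm:fib}. By Lemma~\ref{lem:formal}, $\PreFlow^{(-)}$ takes values in quasi-unital inner Kan spaces and quasi-unital maps, and $\Flow^{(-)}\simeq\Tw^{(-)}$ as functors to large $\infty$-categories. We saw in Section~\ref{sec:twisted} that $\Tw^{(-)}$ lands in the subcategory $\PrSt$. This subcategory is closed under equivalences, so $\Flow^{(-)}$ and the equivalence lie in it too.
\end{proof}

\end{document}
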